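# 3HDM with Δ(27) symmetry: exact orbit space, neutral minima and the fate of the mass window

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat analytically the three-Higgs-doublet model whose doublets form a triplet of Δ(27), allowing for explicit CP violation. We determine its orbit space exactly and show that, contrary to a recent claim, it is not a polytope even when CP is conserved. We classify all neutral minima without massless scalars, including metastable ones. At a global minimum, high-energy unitarity is equivalent to two inequalities among the masses, which force a pair of new scalars below 421 GeV. At every one of these minima the leading-order $h\to\gamma\gamma$ rate is at most 0.80 of its Standard Model value. For the Yukawa sectors proposed for this model, $b\to s\gamma$ vanishes identically, but $K_L\to\mu e$ exceeds its experimental limit throughout the region allowed by unitarity.

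## 1 Introduction

The 125 GeV Higgs boson behaves so far as the Standard Model (SM) predicts, but nothing requires its doublet to be the only one. With three doublets (3HDM) the general potential has too many parameters to be predictive, and one usually imposes a symmetry. The possible finite groups are known [2]. Among them Δ(27), whose potential is automatically Δ(54) invariant, is notable for its vacua with calculable phases [3].

Kalinowski, Kotlarski, Rebelo and de Medeiros Varzielas [1] studied the CP-conserving version of this model at its known minima. Their numerical scan found a viable window of scalar masses, which unitarity closes from above at about 500 GeV. They also proposed leading-order Yukawa sectors and argued from $b\to s\gamma$ that the symmetry keeps flavour violation under control.

Several other results are available. The neutral global minima were listed in [4], and the transformations relating them were identified in [5]. The high-energy scattering matrices are given in [6]. The special case of Σ(36) symmetry has no metastable minima [7], and as a dark matter model it conflicts with data [8]. Most recently, Jurčiukonis and Lavoura [9] found the convex hull of the orbit space, and from it the conditions for boundedness from below. They could explore the orbit space itself only by sampling. It appeared slightly concave in general, and appeared to be a polytope in the CP-conserving case.

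In this paper we replace the scans by exact statements, valid for complex couplings. We obtain the orbit space, prove that the list of neutral minima is complete also for local minima, and give the unitarity region in closed form. We then show that all of this region is in tension with data. The last step uses two known mechanisms: the non-decoupling of charged scalars in $h\to\gamma\gamma$ [10], and Ma's flavour triality [11].

Section 2 covers the potential, its orbit space, its minima and the Yukawa couplings. Section 3 contains the constraints, and we conclude in Section 4. Appendix A collects the group theory. Appendices B and C contain the two longer proofs.

## 2 The Δ(27) symmetric 3HDM

### 2.1 Scalar potential

Let $K_{ij}=\Phi_j^\dagger\Phi_i$, $N=\mathrm{Tr}\,K$ and $\omega=e^{2\pi i/3}$. With the parameters of [1],

$$V=-\mu^2N+r_1N^2+r_2\,\mathrm{Tr}K^2+s\sum_iK_{ii}^2+(d\,Q+\text{h.c.}),\tag{1}$$

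where $Q=K_{12}K_{13}+K_{23}K_{21}+K_{31}K_{32}$. We take $\mu^2>0$ and keep $d$ complex. Define

$$Nt_0=K_{11}+\omega K_{22}+\omega^2K_{33},\qquad Nt_k=K_{23}+\omega^kK_{31}+\omega^{2k}K_{12}\quad(k=1,2,3),\tag{2}$$

and put $y_k=|t_k|$, $x_k=y_k^2$ and $\sigma=x_0+x_1+x_2+x_3$. Expanding the squares gives

$$\sum_iK_{ii}^2=\frac{N^2}{3}(1+2x_0),\qquad N^2x_k=\sum_{i<j}|K_{ij}|^2+2\,\mathrm{Re}(\omega^kQ)\quad(k\neq0),$$

so that $\mathrm{Tr}K^2=N^2(1+2\sigma)/3$. The potential becomes

$$V=-\mu^2N+N^2\Big(\lambda+\sum_{k=0}^3a_kx_k\Big),\tag{3}$$

$$\lambda=r_1+\tfrac13(r_2+s),\qquad a_0=\tfrac23(r_2+s),\qquad a_k=\tfrac23\big[r_2+\mathrm{Re}(d\,\omega^{-k})\big]\quad(k\ne0).\tag{4}$$

Basis changes and complex conjugation realise every permutation of the four $x_k$ (see [5] and Appendix A). We use this freedom throughout.

### 2.2 The orbit space

We ask which values of $(x_0,\dots,x_3)$ occur. The matrix $M=3K/N-1$ has entries

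$$M_{jj}=2\,\mathrm{Re}(\omega^{1-j}t_0),\quad M_{23}=\sum_{k=1}^3t_k,\quad M_{31}=\sum_{k=1}^3\omega^{-k}t_k,\quad M_{12}=\sum_{k=1}^3\omega^{k}t_k.\tag{5}$$

The four complex $t_k$ are free coordinates on the traceless Hermitian matrices, and $\mathrm{Tr}M^2=6\sigma$. Such coordinates have also been used for qutrits [12]. A matrix $K$ comes from three doublets exactly when it is positive semidefinite and singular. This means that the lowest eigenvalue of $M$ is $-1$.

Fix the moduli $y_k$ and vary the four phases. The largest eigenvalue $\ell$ of $M$ sweeps a closed interval $I\subset[\sqrt\sigma,2\sqrt\sigma]$. Since $M\to-M$ is itself a change of phases, the point belongs to the orbit space if and only if $1\in I$.

Let $\tau$ be the sum of the two largest $y_k$ minus the sum of the two smallest. In Appendix B we prove

$$\min I=\max(\sqrt\sigma,\tau).\tag{6}$$

If $M$ has largest eigenvalue $\ell$, then $-M$ has largest eigenvalue $\chi(\ell)=\frac12\big(\ell+\sqrt{12\sigma-3\ell^2}\big)$. The map $\chi$ is a decreasing involution of $[\sqrt\sigma,2\sqrt\sigma]$ that preserves $I$, so $\max I=\chi(\min I)$. Hence $1\in I$ if and only if $\sqrt\sigma\le1\le2\sqrt\sigma$ and $\min I\le\min\{1,\chi(1)\}$.

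We conclude that **the orbit space is exactly the set of $x_k\ge0$ satisfying**

$$\boxed{\ \tfrac14\le\sigma\le1,\qquad \sqrt{x_i}+\sqrt{x_j}-\sqrt{x_k}-\sqrt{x_l}\le c(\sigma)\equiv\min\Big\{1,\ \frac{1+\sqrt{12\sigma-3}}2\Big\}\ }\tag{7}$$

for all permutations $(i,j,k,l)$ of $(0,1,2,3)$. The neutral configurations are those with $\sigma=1$.

The eight points with one $x_k$ equal to $1$ or $\frac14$ and the others zero satisfy (7). They are the vertices of the convex hull. The quartic potential is therefore strictly positive if and only if $\lambda+a_k>0$ and $\lambda+a_k/4>0$ for all $k$. This recovers the hull and the stability conditions of [9]. The second inequality in (7), which describes the curved boundary, is new.

For real $d$ one has $a_1=a_2$, and only $x_0$, $x_3$ and $x_1+x_2$ enter the potential. Projecting (7), as done in Appendix B, gives the CP-conserving orbit space:

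$$\tfrac14\le\sigma\le1,\qquad \sqrt{x_0}+\sqrt{x_3}-\sqrt{2(x_1+x_2)}\le c(\sigma).\tag{8}$$

This set does not fill its convex hull, contrary to Section 4 of [9]. For example, it omits the point $x_0=x_3=\frac12$, $x_1=x_2=0$. This can be checked directly. The condition $x_1=x_2=0$ means $K_{12}=K_{23}=K_{31}$. For $K$ of rank one this forces either equal $K_{ii}$ or two vanishing doublets, so $x_0$ is $0$ or $1$.

### 2.3 The minima of the potential

The convex hull decides the global minimum, but not whether there are other local minima. In Appendix C we prove that **every neutral minimum at which all physical scalars are massive lies along one of**

$$\psi^{(0)}=(1,0,0),\qquad \psi^{(k)}=\tfrac1{\sqrt3}(\omega^k,1,1)\quad(k=1,2,3),\tag{9}$$

up to a phase and a Δ(27) transformation. From now on "minimum" means a minimum of this kind. The direction $\psi^{(k)}$ has $x_k=1$. In all cases $v=246.22$ GeV denotes the total VEV, so that $N=v^2/2$.

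#### 2.3.1 Masses

By permuting the $a_k$ we can bring any minimum to the form $(v,0,0)$. Then $\mu^2=(r_1+r_2+s)v^2$, and the radial mode $h$ has $m_h^2=2\mu^2$. The remaining mass terms are

$$-(r_2+s)v^2\sum_{j=2,3}|\phi_j^+|^2-sv^2\sum_{j=2,3}|\phi^0_j|^2+\tfrac12v^2\big(d\,\phi_2^{0*}\phi_3^{0*}+\text{h.c.}\big).\tag{10}$$

They describe two charged scalars of mass $m_\pm$ and two degenerate neutral pairs of masses $m_1\le m_2$. For the minimum $\psi^{(k)}$, let $b_1,b_2,b_3$ be the differences $a_l-a_k$ with $l\neq k$, in any order. Then

$$m_h^2=2(\lambda+a_k)v^2,\qquad m_\pm^2=-\tfrac32a_kv^2,\qquad m_{2,1}^2=\frac{v^2}{2}\Big(\sum_lb_l\pm\Big|\sum_l\omega^lb_l\Big|\Big).\tag{11}$$

Put $\Sigma=m_2^2+m_1^2$ and $D=m_2^2-m_1^2$. In the basis of (10),

$$2r_1v^2=m_h^2+2m_\pm^2,\qquad 2r_2v^2=\Sigma-2m_\pm^2,\qquad 2sv^2=-\Sigma,\qquad dv^2=De^{i\delta}.\tag{12}$$

The remaining permutations act as $d\to\omega d$ and $d\to d^*$, so we may take $0\le\delta\le\pi/3$. The three cases scanned separately in [1] are thus slices of a single family.

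#### 2.3.2 Stability

From (4) and (12),

$$\mathcal G\equiv3v^2\min_lb_l=\Sigma-2D\cos(\pi/3-\delta).\tag{13}$$

At a minimum $a_k<0$ and $\lambda>0$. The lowest vertex of the hull is then a neutral one, and the quartic coefficient there is $m_h^2/(2v^2)+\min(0,\mathcal G)/(3v^2)$. There are three possibilities:

- For $\mathcal G\ge0$ the minimum is global.
- For $-\frac32m_h^2<\mathcal G<0$ it is a metastable minimum of a bounded potential.
- For $\mathcal G\le-\frac32m_h^2$ the potential is unbounded from below.

In the notation of [1], the $(v,0,0)$ minimum is global if and only if $m_{H_2}^2\le3m_{H_1}^2$. The $(v,v,v)$ minimum is global if and only if $m_A^2\le3m_H^2$. For $(\omega v,v,v)$ with real $d$, one $b_l$ vanishes. Positivity of $m_1^2$ then makes the other two positive, so this minimum is always global.

These conditions matter inside the window of [1]. For instance, the $(v,0,0)$ point $m_{H_1}=m_\pm=130$ GeV, $m_{H_2}=300$ GeV has $T=0$ and satisfies high-energy unitarity, but its potential is unbounded.

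### 2.4 Yukawa couplings and flavour changing neutral currents

The three down-quark sectors of [1] all have the form

$$\sum_{i=0}^2y^d_i\,\bar Q_i\,(W^i\Phi)^Td_R,$$

where $i=0,1,2$ stands for $d,s,b$. For the $(v,0,0)$ and $(\omega v,v,v)$ vacua, $W$ is the cyclic shift $(W\Phi)_j=\Phi_{j-1}$. For $(v,v,v)$ it is $\mathrm{diag}(1,\omega^2,\omega)$.

If $\psi$ is the vacuum direction, the three vectors $W^n\psi$ are orthonormal in each case. Write $\Phi=\sum_nH_nW^n\psi$ and $d_{R,n}=(W^n\psi)^Td_R$. Only $H_0$ has a VEV, and

$$-\mathcal L^d_Y=\sum_{i,n}\frac{\sqrt2\,m_{d_i}}{v}\,\bar Q_iH_n\,d_{R,i+n}+\text{h.c.},\tag{14}$$

with indices taken mod 3. The charged leptons have the same couplings, except in the $(v,0,0)$ case, where the structure is $m_{e_i}\bar L_{i+n}H_ne_{R,i}$.

The vacuum preserves a $Z_3$ subgroup of Δ(27), acting as

$$H_n\to\omega^nH_n,\qquad (Q_i,d_{R,i})\to\omega^{-i}(Q_i,d_{R,i}).$$

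This is the flavour triality that Ma found in $A_4$ models [11], and it has the same consequences here. The three generations carry different charges. Hence $b\to s\gamma$ and neutral meson mixing vanish to all orders in perturbation theory, which sharpens the suppression by the down-quark mass found in [1]. The same symmetry, however, allows $K_L\to\mu e$ at tree level.

## 3 Phenomenology of the model

We take $m_h=125.25$ GeV, as in [1]. All numbers below come from the displayed formulas.

### 3.1 Unitarity

Tree-level unitarity requires $|\Lambda|\le8\pi$ for every eigenvalue $\Lambda$ of the high-energy scattering matrix (see [6] and Appendix A). In terms of masses the eigenvalues are:

| Channel | $\Lambda v^2$ |
|---|---|
| $\Phi\Phi$, isospin 0 | $m_h^2+4m_\pm^2-\Sigma$ |
| $\Phi\Phi$, isospin 1 | $m_h^2+\frac12\big(\Sigma\pm\sqrt{\Sigma^2+8D^2}\big)$ |
| $\Phi\Phi^*$, isospin 1 | $m_h^2-4m_\pm^2+2\Sigma$; $\ m_h^2+2m_\pm^2-\Sigma$; $\ m_h^2+2m_\pm^2+2D\cos\delta_l$ |
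| $\Phi\Phi^*$, isospin 0 | $7m_h^2+4m_\pm^2+2\Sigma$; $\ m_h^2-2m_\pm^2-\Sigma$; $\ m_h^2-2m_\pm^2+2\Sigma+6D\cos\delta_l$ |

Here $\delta_l=\delta-2\pi l/3$. Because $0\le D<\Sigma$, every entry except the last is bounded in modulus by $7m_h^2+4m_\pm^2+2\Sigma$. The last entry equals $m_h^2-2m_\pm^2-\Sigma+9b_lv^2$. At a global minimum $b_l\ge0$, so only its upper bound is an independent condition.

Therefore **at a global minimum, high-energy unitarity is equivalent to**

$$\boxed{\ 4m_\pm^2+2m_1^2+2m_2^2\le M_U^2\equiv8\pi v^2-7m_h^2\simeq(1189\ \text{GeV})^2\ }\tag{15}$$

together with

$$\boxed{\ m_h^2-2m_\pm^2+2\Sigma+6D\cos\delta\le8\pi v^2.\ }\tag{16}$$

Both conditions remain necessary at a metastable minimum.

Adding half of (15) to (16) and using $\cos\delta\ge\frac12$ gives $m_2^2\le2\pi v^2-\frac34m_h^2$. Altogether, at any minimum and for any phase of $d$,

$$\min(m_\pm,m_1)\le\frac{M_U}{\sqrt8}\simeq420.4\ \text{GeV},\qquad m_\pm,\,m_1<\frac{M_U}2\simeq594.5\ \text{GeV},\qquad m_2\le607.6\ \text{GeV}.\tag{17}$$

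High-energy unitarity and vacuum stability alone cannot improve these bounds:

- The first is attained when all new masses are equal.
- The second is approached as $m_1,m_2\to0$, or as $m_\pm\to0$ with $m_1=m_2$.
- The third is attained at $\delta=\pi/3$, $m_2^2=3m_1^2$ and $m_\pm\simeq328$ GeV.

### 3.2 The $T$ parameter

After a rephasing, the combinations $(\Phi_2\pm\Phi_3)/\sqrt2$ in (10) are two VEV-less doublets, each with masses $(m_\pm,m_1,m_2)$. The one-loop formula of [13] gives

$$8\pi^2\alpha v^2\,T=F(m_\pm^2,m_1^2)+F(m_\pm^2,m_2^2)-F(m_1^2,m_2^2),$$

$$F(p,q)=\frac{p+q}2-\frac{pq}{p-q}\ln\frac pq=\frac12\int_0^\infty t^2\Big(\frac1{t+p}-\frac1{t+q}\Big)^2dt .$$

For $m_\pm\ge m_2$ we obtain

$$8\pi^2\alpha v^2\,T=\int_0^\infty\frac{(m_\pm^2-m_1^2)(m_\pm^2-m_2^2)\,t^2\,dt}{(t+m_\pm^2)^2(t+m_1^2)(t+m_2^2)}\ \ge\ \frac{(m_\pm^2-m_1^2)(m_\pm^2-m_2^2)}{3m_\pm^2}\ \ge\ \frac{m_\pm^2-\Sigma}3 .$$

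By (15), the last expression is at least $m_\pm^2-M_U^2/6$. For $m_\pm<m_2$, eq. (15) gives $m_\pm^2<M_U^2/6$ directly. With the $3\sigma$ limit $T_{\max}=0.39$ used in [1] and $\alpha=1/137$,

$$m_\pm^2\le\tfrac16M_U^2+8\pi^2\alpha v^2\,T_{\max}<(500\ \text{GeV})^2.\tag{18}$$

### 3.3 The decay $h\to\gamma\gamma$

Since $h$ is the radial mode, its tree-level couplings to gauge bosons and fermions are those of the SM, for any renormalisable Yukawa sector. By (1) and (12), its coupling to each charged scalar is $2r_1v=(2m_\pm^2+m_h^2)/v$. No free parameter is left to reduce it.

Let $\rho=m_h^2/(4m_\pm^2)$. We take $\rho\le1$, since otherwise $h\to H^+H^-$ is open and the point is already excluded [1]. The standard one-loop amplitude [14] gives

$$R_{\gamma\gamma}\equiv\frac{\Gamma(h\to\gamma\gamma)}{\Gamma_{\rm SM}(h\to\gamma\gamma)}=\Big(1-\frac{A(\rho)}{6.50}\Big)^2,\qquad A(\rho)=2(1+2\rho)\,\frac{\arcsin^2\!\sqrt\rho-\rho}{\rho^2}.\tag{19}$$

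Here $-6.50$ is the sum of the $W$ and top loops. Lighter fermions change $R_{\gamma\gamma}$ by less than 0.01.

The power series of $A$ has positive coefficients, so $A$ increases with $\rho$. The bound on $m_\pm$ in (17) then gives $0.685<A<8.81$. Hence, to two digits,

$$\boxed{\,R_{\gamma\gamma}\le0.80\,}\tag{20}$$

for every minimum, every phase of $d$ and every Yukawa sector.

The production rates of $h$ are those of the SM, and new decay channels can only lower the branching ratio. So (20) also bounds the signal strength, up to per-mille changes in the total width. ATLAS measures $1.04^{+0.10}_{-0.09}$ [15] and CMS measures $1.12\pm0.09$ [16]. Even the most favourable point of the model lies about $2.7\sigma$ below the first value and $3.5\sigma$ below the second.

The three benchmark points of [1], which passed the global `HiggsSignals` test used there, have $R_{\gamma\gamma}=0.73$, $0.74$ and $0.72$.

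### 3.4 The decay $K_L\to\mu e$

We now adopt the Yukawa sectors of Section 2.4. Ma identified this decay as the strongest probe of triality and used it to bound scalar masses from below [11]. In his models soft terms can raise the masses, whereas here (15) prevents it.

In all three cases the same field $H_2^0$ couples to $\bar s_Ld_R$ with strength $\sqrt2m_s/v$, and to $\bar\mu_Le_R$ or $\bar e_L\mu_R$ with strength $\sqrt2m_\mu/v$. By (10), its propagator at zero momentum is

$$\frac1{\bar m^2}\equiv\frac12\Big(\frac1{m_1^2}+\frac1{m_2^2}\Big).$$

A second contribution is proportional to $m_d$. It involves the $H_1^0H_2^0$ propagator, whose modulus $\frac12(m_1^{-2}-m_2^{-2})$ is smaller. We neglect $m_e$ and use $|\langle0|\bar s_Ld_R|K^0\rangle|=f_Km_K^2/[2(m_s+m_d)]$. Summing over both charge assignments,

$$\Gamma(K_L\to\mu^\pm e^\mp)=\frac{m_K}{16\pi}\Big(1-\frac{m_\mu^2}{m_K^2}\Big)^2\Big(\frac{\xi f_Km_K^2m_\mu}{v^2\bar m^2}\Big)^2,\qquad 1\ge\xi\ge\frac{m_s-m_d}{m_s+m_d}\simeq0.9 .$$

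With $f_K=155.7$ MeV and a $K_L$ lifetime of $51.2$ ns, the branching ratio is $3.2\,\xi^2(\text{GeV}/\bar m)^4$. Since $\bar m^2\le\Sigma/2<M_U^2/4$,

$$\boxed{\,\mathrm{BR}(K_L\to\mu^\pm e^\mp)\gtrsim2\times10^{-11}.\,}\tag{21}$$

This is about four times the 90% C.L. limit of $4.7\times10^{-12}$ [17]. These Yukawa sectors have a unit CKM matrix and were intended as a leading approximation. Eq. (21) shows that this approximation fails for all masses allowed by unitarity.

### 3.5 Comment on unitarity

The scan in [1] imposes finite-energy unitarity in addition to the high-energy condition. We have used only the latter, and our ceilings on the individual neutral masses in (17) lie above the 500 GeV quoted there. The region accepted in [1] is therefore contained in (15), and (20) and (21) apply to all of it. Like those of [1], our predictions are at leading order. Higher orders may matter close to the unitarity limit.

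## 4 Conclusions

We have determined the orbit space of the Δ(27) symmetric 3HDM, with and without CP conservation, and classified its neutral minima without massless scalars. They form one family, in which a single combination of masses and one phase separates stable, metastable and unbounded potentials. At a global minimum, high-energy unitarity reduces to two inequalities, which force a pair of new scalars below 421 GeV.

The mass window previously considered viable does not hold up at leading order. The diphoton rate is at least 20% below the SM value throughout it, whatever the Yukawa sector. For the Yukawa sectors of [1], $K_L\to\mu e$ excludes the window entirely, even though $b\to s\gamma$ vanishes. Soft breaking of the symmetry would evade the mass bounds, while leaving the orbit space (7) of the quartic potential unchanged.

## A Group theory of Δ(27)

We have $Nt_k=\mathrm{Tr}(KU_k)$, where

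$$U_0=\mathrm{diag}(1,\omega,\omega^2),\qquad U_k=\begin{pmatrix}0&0&\omega^k\\ \omega^{2k}&0&0\\0&1&0\end{pmatrix}\quad(k=1,2,3)$$

are elements of Δ(27). They obey $U_lU_kU_l^\dagger=\omega^{\pm1}U_k$ for $l\ne k$. Up to phases, the eigenvectors of $U_k$ form the Δ(27) orbit of $\psi^{(k)}$.

The basis change $\mathrm{diag}(\omega,1,1)$ permutes $x_1,x_2,x_3$ cyclically. The Fourier matrix $\omega^{ij}/\sqrt3$ exchanges $x_0\leftrightarrow x_3$ and $x_1\leftrightarrow x_2$. Complex conjugation exchanges only $x_1\leftrightarrow x_2$. Together they generate $S_4$.

**Scattering of $\Phi\Phi^*$.** Label the states by a $3\times3$ flavour matrix $Y$. The isotriplet scattering matrix is $\mathcal E$ and the isosinglet one is $\mathcal E+2\mathcal D$, with

$$\mathcal E(Y)=2\lambda Y+\sum_ka_k\big(U_kYU_k^\dagger+U_k^\dagger YU_k\big),$$

$$\mathcal D(Y)=2\lambda\,(\mathrm{Tr}Y)\,\mathbb 1+\sum_ka_k\big[U_k\mathrm{Tr}(U_k^\dagger Y)+U_k^\dagger\mathrm{Tr}(U_kY)\big].$$

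Both are diagonal in the basis $\mathbb 1,U_k,U_k^\dagger$. With $a=\sum_ka_k$, the isotriplet eigenvalues are $2\lambda+2a$ and $2\lambda-a+3a_k$. The isosinglet eigenvalues are $14\lambda+2a$ and $2\lambda-a+9a_k$.

**Scattering of $\Phi\Phi$.** The flavour-antisymmetric states have eigenvalue $2(r_1-r_2)$. The symmetric states form three copies of the block

$$\begin{pmatrix}2(r_1+r_2+s)&\sqrt2\,d^*\\ \sqrt2\,d&2(r_1+r_2)\end{pmatrix}.$$

Inserting (4) and (12) gives the table in Section 3.1.

## B Proof of eqs. (6) and (8)

**Lower bound.** We already know $\ell\ge\sqrt\sigma$, and must show $\ell\ge\tau$. Order the moduli as $y_0\ge y_1\ge y_2\ge y_3$ and put $m=\max(0,y_1-y_2-y_3)$, so that $m\le y_0$.

By (5), each off-diagonal entry of $M$ has modulus at least $m$. The two largest diagonal entries are $2y_0\cos(\pi/3\pm\epsilon)$ for some $|\epsilon|\le\pi/3$. With $q=\cos\epsilon$, the corresponding $2\times2$ block gives

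$$\ell\ge y_0q+\sqrt{3y_0^2(1-q^2)+m^2}.$$

Moreover,

$$3y_0^2(1-q^2)+m^2-\big[y_0(1-q)+m\big]^2=2y_0(1-q)(y_0-m+2qy_0)\ge0 .$$

Hence $\ell\ge y_0+m\ge\tau$.

**Attainment for $\tau\ge\sqrt\sigma$.** When all $t_k$ are real, $(0,1,-1)$ is an eigenvector of $M$ with eigenvalue $-\sum_{k=0}^3t_k$. Choose the signs so that this equals $\tau$. The other two eigenvalues are $\frac12\big(-\tau\pm\sqrt{12\sigma-3\tau^2}\big)$, and they do not exceed $\tau$.

**Attainment for $\tau\le\sqrt\sigma$.** Rescale to $\sigma=1$. It suffices to find phases for which $1+M$ has eigenvalues $(3,0,0)$, because $-M$ then has $\ell=1$.

This time order the moduli as $y_1\ge y_2\ge y_3\ge y_0$, and set $t_0=-y_0$. The diagonal of $1+M$ is $(1-2y_0,\,1+y_0,\,1+y_0)$, which is non-negative. With $w=t_1t_2^*+t_2t_3^*+t_3t_1^*$, the squared moduli of $M_{23}$, $M_{31}$, $M_{12}$ are

$$1-y_0^2+2\,\mathrm{Re}(\omega^jw),\qquad j=0,1,2 .$$

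If $w=y_0(1+y_0)$, all principal $2\times2$ minors of $1+M$ vanish. A common rephasing of $t_1,t_2,t_3$ leaves $w$ unchanged and makes $M_{12}M_{23}M_{31}\ge0$. The determinant then vanishes too, and $1+M$ has the required spectrum.

It remains to reach this value of $w$. In terms of two free phases $u$ and $\theta$,

$$w=Ae^{iu}+Be^{i\theta}+Ce^{-i(u+\theta)},\qquad A=y_1y_2\ \ge\ B=y_1y_3\ \ge\ C=y_2y_3 .$$

Let $\zeta=A-Ce^{i\theta}$. Then $\mathrm{Im}\,w=\mathrm{Im}(\zeta e^{iu})+B\sin\theta$, and $|\zeta|\ge A|\sin\theta|$. If $A>C$, the function

$$u(\theta)=-\arg\zeta-\arcsin\big(B\sin\theta/|\zeta|\big)$$

is continuous on $[0,\pi]$, vanishes at both ends and keeps $w$ real. If $A=B=C$, the choice $u=0$ does the same.

Along this path $1-y_0^2+2w$ moves continuously from $(y_1+y_2+y_3)^2$ to $(y_1+y_2-y_3)^2$. We need it to take the value $(1+y_0)^2$. The endpoint is not above this value, because $\tau\le1$ means $y_1+y_2-y_3\le1+y_0$. The starting point is not below it, because $y_0$ is the smallest modulus and so

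$$(y_1+y_2+y_3-y_0)^2-1=2\big[A+B+C-y_0(y_1+y_2+y_3)\big]\ge0 .$$

The intermediate value theorem completes the proof of (6).

**The CP-conserving projection.** Put $P=y_0+y_3$, $P'=|y_0-y_3|$, $S=y_1+y_2$ and $S'=|y_1-y_2|$. Then $\tau=\max(|P-S|,\,P'+S')$. At fixed $X=x_1+x_2$, the quantity $S$ ranges over $[\sqrt X,\sqrt{2X}]$, so (8) is necessary.

Conversely, assume (8), and recall that $c\equiv c(\sigma)\ge\sqrt\sigma$. If $|P-\sqrt{2X}|\le c$, take $S'=0$. Then $\tau\le c$, because $P'\le\sqrt\sigma$. Otherwise $\sqrt{2X}>P+c\ge\sqrt X$, and we may take $S=P+c$. Then

$$c^2+(P'+S')^2=2\sigma-2(PS-P'S')\le2c^2,$$

and again $\tau\le c$.

## C Completeness of the list of minima

If three of the $a_k$ coincide, then $d=0$ in some basis and each doublet can be rephased separately. Every direction other than a basis vector then has a Goldstone boson, and the claim follows.

Otherwise, choose the basis in which $a_0$ is smallest. Then $-2s=\sum_l b_l$ and $d=\sum_l\omega^lb_l$. The $b_l$ are non-negative, not all equal, and at least two are positive. Hence $0<|d|<-2s$. Choose $\alpha,\beta$ with

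$$\alpha\beta^*=-d,\qquad |\alpha|^2-\tfrac12|\beta|^2=-s .$$

The inequalities on $|d|$ imply $|\alpha|>|\beta|>0$.

Let $C$ be the symmetric trilinear form with $C(\psi,\psi,\psi)=\alpha\sum_j\psi_j^3+3\beta\psi_1\psi_2\psi_3$. Along a neutral unit direction $\psi$, the coefficient of $N^2$ in (1) is a constant minus

$$G(\psi)=\|C(\psi,\psi,\cdot)\|^2=|\alpha\psi_1^2+\beta\psi_2\psi_3|^2+\text{cycl.}$$

A minimum without massless scalars is therefore a local maximum of $G$ on $\mathbb{CP}^2$ with negative definite Hessian. Let $\psi$ be such a point, and put $g=\sqrt{G(\psi)}>0$.

**Step 1.** Define the unit vector $\varphi$ by $C(\psi,\psi,\xi)=g\,\varphi^\dagger\xi$ for all $\xi$. We show that $\varphi\propto\psi$. This is a local analogue of Banach's theorem on symmetric multilinear forms [18].

For unit vectors $\psi'$ near $\psi$ and not proportional to it, and for any unit vector $\varphi'$,

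$$|C(\psi',\psi',\varphi')|\le\sqrt{G(\psi')}<g.\tag{22}$$

Varying $\psi'$ to first order at $\varphi'=\varphi$ gives $C(\psi,\varphi,\xi)=g\,\psi^\dagger\xi$.

Under $\psi\to e^{i\theta}\psi$ we have $\varphi\to e^{-2i\theta}\varphi$, so we can arrange $\psi^\dagger\varphi=\cos\gamma$ with $0\le\gamma\le\pi/2$. Suppose $\gamma>0$. Write $\varphi=n_\gamma$, where $n_\theta=\psi\cos\theta+e\sin\theta$ and $e$ is a unit vector orthogonal to $\psi$. The two relations above give

$$C(\psi,\psi,\psi)=g\cos\gamma,\qquad C(\psi,\psi,e)=g\sin\gamma,\qquad C(\psi,e,e)=-g\cos\gamma .$$

Thus, for some complex $\eta$,

$$C(n_{\theta_1},n_{\theta_2},n_{\theta_3})=g\cos(\theta_1+\theta_2+\theta_3-\gamma)+\eta\sin\theta_1\sin\theta_2\sin\theta_3 .$$

Now consider two choices in (22), with $\epsilon$ small and nonzero:

- For $\psi'=n_\epsilon$ and $\varphi'=n_{\gamma-2\epsilon}$, the form equals $g+\eta\sin^2\!\epsilon\,\sin(\gamma-2\epsilon)$. This requires $\mathrm{Re}\,\eta<0$.
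- For $\psi'=\psi\cos\epsilon+ie\sin\epsilon$ and $\varphi'=\varphi$, it equals $g-\eta\sin^2\!\epsilon\,\sin\gamma$. This requires $\mathrm{Re}\,\eta>0$.

The contradiction shows that $\gamma=0$. Therefore

$$\alpha\psi_1^2+\beta\psi_2\psi_3=g\,\psi_1^*\qquad\text{and cyclically.}\tag{23}$$

**Step 2.** If one component of $\psi$ vanishes, (23) forces a second one to vanish, and $\psi$ is in the orbit of $\psi^{(0)}$.

Otherwise let $\Pi=\psi_1\psi_2\psi_3\neq0$ and $p_j=|\psi_j|^2$. Eq. (23) gives $\alpha\psi_j^3=gp_j-\beta\Pi$. Each $p_j$ is thus a root of the real cubic $|\alpha|^2p^3-|gp-\beta\Pi|^2$. If the three were distinct, their product $|\Pi|^2$ would equal $|\beta\Pi|^2/|\alpha|^2$, which contradicts $|\alpha|>|\beta|$.

So two of them coincide, say $p_2=p_3$, and then $\psi_2^3=\psi_3^3$. A Δ(27) transformation, which leaves $C$ invariant, brings $\psi$ to the form $b\,(z,1,1)$. Eq. (23) then implies

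$$\alpha(z^2-z^*)=\beta(|z|^2-1).$$

If $|z|=1$, this gives $z^3=1$, and $\psi$ is in the list (9).

**Step 3.** Suppose $|z|\ne1$. A common complex rescaling of $\alpha$ and $\beta$ only rescales $G$, so we may set $\alpha=|z|^2-1$ and $\beta=z^2-z^*$.

Let $o=(0,1,-1)/\sqrt2$, and let $e$ be a unit vector orthogonal to both $\psi$ and $o$. By Step 1 and the symmetry $2\leftrightarrow3$, the bilinear form $C(\psi,\cdot,\cdot)$ is diagonal in the basis $(\psi,e,o)$. Call the moduli of its diagonal entries $g,\kappa_e,\kappa_o$. Directly from the definition of $C$,

$$g=|b|\,|\alpha+\beta z|,\qquad \kappa_o=|b|\,|\alpha-\tfrac12\beta z|,\qquad g^2+\kappa_e^2+\kappa_o^2=|\alpha|^2+\tfrac12|\beta|^2 .$$

The last expression is the squared Frobenius norm of the form. Using $|b|^{-2}=|z|^2+2$, we find

$$3\big(|\alpha|^2+\tfrac12|\beta|^2\big)-4g^2-2\kappa_o^2=3|b|^2\alpha\,\big[\alpha|z|^2-|\beta|^2-2\,\mathrm{Re}(\beta z)\big]=0 .$$

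The bracket vanishes because $|\beta|^2=|z|^4+|z|^2-2\,\mathrm{Re}\,z^3$ and $\beta z=z^3-|z|^2$. It follows that

$$3\kappa_e^2+\kappa_o^2=g^2.\tag{24}$$

Finally, take $\xi=e$ or $\xi=o$, rephased so that $C(\psi,\xi,\xi)$ has the same phase as $C(\psi,\psi,\psi)$. Then

$$G(\psi\cos\epsilon+\xi\sin\epsilon)=g^2+2(2\kappa_\xi-g)(\kappa_\xi+g)\,\epsilon^2+O(\epsilon^3).$$

A negative definite Hessian requires $\kappa_e<g/2$ and $\kappa_o<g/2$, which contradicts (24). Hence $|z|=1$, and the list (9) is complete.
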